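\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Pre}{\mathit{Pre}^*_{\cC}(A_0)}
\newcommand{\cfg}[2]{\langle #1,#2\rangle}
\newcommand{\pop}{\mathit{pop}}
\newcommand{\push}{\mathit{push}}
\newcommand{\col}{\mathit{collapse}}
\newcommand{\rew}{\mathit{rew}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}{\mathbin{:}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bX}{\bar{X}}
\newcommand{\Tsat}{T_{\mathrm{sat}}}
\newcommand{\Ttrue}{T_{\mathrm{true}}}

\title{A Short Proof of Saturation for Collapsible Pushdown Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

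\begin{document}
\maketitle

\begin{abstract}
\noindent
Collapsible pushdown systems (CPDS) model the control flow of higher-order
programs. Broadbent, Carayol, Hague and Serre showed that the configurations of
an alternating CPDS that can reach a regular set form a regular set, computable
by saturation. We give a short, self-contained proof. Each stack operation is
written as an expression that can be evaluated on sets of automaton states as
well as on stacks. Saturation then has a single rule, and its correctness takes
three short lemmas, with no runs, no induction on the stages of the algorithm,
and no separate case for each operation. We also recover the complexity bounds
and the correctness of the original algorithm.
\end{abstract}

\section{Introduction}

A program that passes functions as arguments cannot be modelled precisely by an
ordinary call stack. \emph{Collapsible pushdown systems (CPDS)}~\cite{HMOS08}
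supply the missing structure: their stacks contain stacks, and their characters
carry links that represent closures. They generate the same trees as
higher-order recursion schemes, and safety questions about such programs become
reachability questions about CPDS.

For ordinary pushdown systems, reachability is solved by
\emph{saturation}~\cite{BEM97,FWW97}. Transitions are added to an automaton for
the target set until it accepts every configuration that can reach the target.
The method was carried to higher-order stacks by Bouajjani and
Meyer~\cite{BM04} and by Hague and Ong~\cite{HO08}. Broadbent, Carayol, Hague
and Serre extended it to alternating CPDS~\cite{BCHS12,BCHS17}, and their
theorem, on which the C-SHORe model checker rests, is our subject.

The theorem has been proved in several ways. The algorithm
of~\cite{BCHS12,BCHS17} has six kinds of step, and completeness is shown by
rebuilding a run for each. For soundness, \cite{BCHS12} gives the states a
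meaning and checks that each kind of step respects it, while~\cite{BCHS17}
extracts a witness from a run and proves termination with a well-founded
relation on runs. The simplest earlier treatment we know is that of Clemente,
Parys, Salvati and Walukiewicz~\cite{CPSW15} (see also~\cite{C14}). They encode
stacks as trees and saturate a tree automaton for a general class of rewrite
systems. Their argument needs rules with lookahead, an ordering condition on
those rules, run trees over terms with variables, and an invariant of the
saturation process. Regularity can also be drawn from the much heavier theory
of collapsible pushdown parity games~\cite{BCHMOS20}.

Our proof rests on three observations.
\begin{enumerate}
\item When a stack is written as a left-nested term, every operation, including
  pop and collapse, is an \emph{expression} in the parts of that term. No
  lookahead is needed.
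\item A stack automaton interprets the same expressions on \emph{sets of
  states}. Saturation is one rule, which evaluates the expression, and
  completeness is immediate. No runs are needed.
\item Saturation computes the \emph{least} table of transitions closed under
  this rule. For soundness it is enough to exhibit one closed table that
  accepts nothing wrong, and the table of all true transitions is one. We never
  look at the order in which transitions were added.
\end{enumerate}
The correctness proof occupies Sections~\ref{sec:complete}
and~\ref{sec:sound}. It uses no outside result and no normal form for the
target automaton.

The ingredients have precedents, and what we offer is the proof obtained by
combining them. Replacing links by copies of their targets, and reading a state
as a condition on the contexts of a stack, come from~\cite{BCHS12}. A uniform
saturation rule is found in~\cite{CPSW15}. Stacks are read as applicative terms
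in the translations from CPDS to schemes~\cite{HMOS08,CS12}. Our states are
intersection types in the sense of Kobayashi~\cite{K09}; Broadbent and
Kobayashi~\cite{BK13} saturate such types for schemes, and Kartzow and
Parys~\cite{KP12} assign related types to stacks. Evaluation in a finite model
is used for schemes by Aehlig~\cite{A07} and by Salvati and
Walukiewicz~\cite{SW15}. Lemma~\ref{lem:truth} is a logical-relations argument
in the style of Tait~\cite{T67}.

Section~\ref{sec:prelim} recalls CPDS and stack automata.
Section~\ref{sec:alg} states the theorem and gives the construction, and
Section~\ref{sec:correct} proves it. Section~\ref{sec:original}, which is not
needed for the theorem, deduces that the six-step algorithm of~\cite{BCHS17} is
correct as well.

\section{Preliminaries}\label{sec:prelim}

\subsection{Collapsible Pushdown Systems}

Fix an order $n\ge1$ and a finite alphabet $\Sigma$. An \emph{order-$0$ stack}
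is a character $a\in\Sigma$ with a link, written $a^{(j,i)}$, where
$1\le j\le n$ and $i\ge0$. For $1\le k\le n$, an \emph{order-$k$ stack} is a
finite sequence of order-$(k-1)$ stacks. We write $\eps_k$ for the empty one,
$u\on v$ for $v$ with $u$ placed on top, $|v|$ for the length, or
\emph{height}, of $v$, and $v{\restriction}i$ for the bottom $i$ elements of
$v$. When $u\on v$ has order $k$, every link $(k,i)$ in $u$ must satisfy
$i\le|v|$, and it \emph{points to} $v{\restriction}i$. Order-$1$ links are never
followed.

The symbol $\on$ associates to the left. Each occurrence has an order, that of
its result, which we leave implicit. An order-$n$ stack has exactly one of the
forms
\[
  a^{(j,i)}\on v_1\on\cdots\on v_n
  \qquad\text{and}\qquad
  \eps_k\on v_{k+1}\on\cdots\on v_n\quad(1\le k\le n),
\]
where each $v_h$ has order $h$. The operations apply to a stack $w$ of the
first form, whose \emph{top character} is $a$. With $k\ge1$ for $\pop_k$ and
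$k\ge2$ otherwise, they are
\begin{align*}
  \pop_k(w)    &= v_k\on\cdots\on v_n,\\
  \col_k(w)    &= (v_k{\restriction}i)\on v_{k+1}\on\cdots\on v_n
                  &&\text{provided } j=k,\\
  \rew_b(w)    &= b^{(j,i)}\on v_1\on\cdots\on v_n,\\
  \push_k(w)   &= u\on(u\on v_k)\on v_{k+1}\on\cdots\on v_n
                  &&\text{where } u=a^{(j,i)}\on v_1\on\cdots\on v_{k-1},\\
  \push_b^k(w) &= b^{(k,|v_k|)}\on(a^{(j,i)}\on v_1)\on v_2\on\cdots\on v_n .
\end{align*}

\begin{defi}[Alternating CPDS]
An \emph{alternating CPDS} $\cC=(\cP,\Sigma,\cR)$ has a finite set $\cP$ of
control states and a finite set $\cR$ of rules. A rule is either
$(p,a,o,p')$, with $o$ an operation, or an \emph{alternating} rule $p\to P$,
with $P\subseteq\cP$. A \emph{configuration} $\cfg pw$ consists of a control
state and an order-$n$ stack.
\end{defi}

The \emph{predecessors} of a set of target configurations form the least set
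that contains the targets and contains $\cfg pw$ whenever
\begin{itemize}
\item it contains $\cfg{p'}{o(w)}$ for a rule $(p,a,o,p')$, where $a$ is the
  top character of $w$, or
\item it contains $\cfg{p'}w$ for all $p'\in P$, for a rule $p\to P$.
\end{itemize}

\subsection{Stacks as Terms}

\emph{Terms} are built by three constructors.
\begin{itemize}
\item $\eps_k$ is a term of order $k$, for $1\le k\le n$.
\item $a^y\on v$ is a term of order $1$ if $v$ has order $1$, and $y$ is a term
  of order at least $2$ or the symbol $\nil$.
\item $u\on v$ is a term of order $k\ge2$ if $u$ has order $k-1$ and $v$ has
  order $k$.
\end{itemize}
The term $\hat w$ of an order-$n$ stack $w$ is obtained by working up from the
bottom of $w$, replacing each order-$1$ link by $\nil$ and every other link by
the term already obtained for the stack it points to.

An \emph{expression} is a term that may contain a variable $y$, which stands
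for a link, and variables $x_k$ of order $k$. We write $r(\bx)$ for the result
of substituting a tuple $\bx$ of terms for the variables of $r$. The
\emph{patterns} are the expressions
\[
  \ell_a=a^y\on x_1\on\cdots\on x_n\quad(a\in\Sigma)
  \qquad\text{and}\qquad
  \ell_k=\eps_k\on x_{k+1}\on\cdots\on x_n\quad(1\le k\le n).
\]
Every order-$n$ term is $\ell(\bx)$ for a unique pattern $\ell$ and tuple
$\bx$. To a character $a$ and an operation $o$ we attach an expression
$r_{a,o}$:
\[
\begin{array}{ll}
  \pop_k    & x_k\on\cdots\on x_n\\
  \col_k    & y\on x_{k+1}\on\cdots\on x_n\\
  \rew_b    & b^y\on x_1\on\cdots\on x_n\\
  \push_k   & a^y\on x_1\on\cdots\on x_{k-1}\on(a^y\on x_1\on\cdots\on x_k)
              \on x_{k+1}\on\cdots\on x_n\\
  \push_b^k & b^{x_k}\on(a^y\on x_1)\on x_2\on\cdots\on x_n .
\end{array}
\]
Substitution into the expression for $\col_k$ is defined only when $y$ has
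order $k$.

\begin{lem}\label{lem:terms}
If $\hat w=\ell_a(\bx)$, then $o(w)$ is defined iff $r_{a,o}(\bx)$ is, and in
that case $\widehat{o(w)}=r_{a,o}(\bx)$.
\end{lem}
\begin{proof}
Let $w=a^{(j,i)}\on v_1\on\cdots\on v_n$. Then $v_h$ is replaced by $x_h$, and
$y$ is the term for $v_j{\restriction}i$, or $\nil$ if $j=1$. Links count from
the bottom, so the part of $w$ that survives in $o(w)$ is replaced by the same
terms as before. It remains to consider what is added. The link created by
$\push_b^k$ points to $v_k$, and so becomes $x_k$. In the copy of $u$ created
by $\push_k$, links of order below $k$ point to the corresponding places in the
copy, and the others point to the same places in $v_k,\dots,v_n$ as in the
original. So both copies become the same term.
\end{proof}

\subsection{Regularity of Collapsible Stacks}

\begin{defi}[Stack Automata]
A \emph{stack automaton} $A$ has disjoint finite sets $Q_1,\dots,Q_n$ of
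states, and final states $F_k\subseteq Q_k$. For $k\ge2$, an order-$k$
transition is a triple $(q,q',S)$ with $q\in Q_k$, \emph{label}
$q'\in Q_{k-1}$, and $S\subseteq Q_k$. An order-$1$ transition is a tuple
$(q,a,C,S)$ with $q\in Q_1$, $a\in\Sigma$ and $S\subseteq Q_1$, where $C$ is
empty or a subset of a single $Q_j$ with $j\ge2$.
\end{defi}

The automaton interprets $\nil$ as $\emptyset$, and the three constructors as
operations on sets of states:
\begin{align*}
  \eps_k &= F_k,\\
  a^Y\on V &= \{\,q \mid (q,a,C,S)\text{ is a transition},\
                C\subseteq Y,\ S\subseteq V\,\},\\
  U\on V &= \{\,q \mid (q,q',S)\text{ is an order-$k$ transition},\
                q'\in U,\ S\subseteq V\,\}.
\end{align*}
These are monotone in their arguments, and in the transitions and final states.
A term $s$ of order $k$ thus has a value $A(s)\subseteq Q_k$, and we say that
$A$ \emph{accepts} the stack $w$ from $q$ if $q\in A(\hat w)$.

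This is the acceptance of~\cite{BCHS17}, where it is phrased with runs that
decorate characters with transitions. By induction from the bottom of the
stack, each state that an accepting run requires at a position lies in the
value there. Conversely, decorating each character with the transitions that
fire at it (a single one at the top) gives an accepting run.

A \emph{valuation} $\bX$ of a pattern assigns a set $X_k\subseteq Q_k$ to each
of its variables $x_k$. If $y$ occurs, it is assigned a set $Y$ that is empty
or inside a single $Q_j$ with $j\ge2$. An expression $r$ in these variables
then has a value $r^A(\bX)$. Applying $A$ to tuples componentwise, we have by
definition
\begin{equation}\label{eq:hom}
  A(r(\bx))=r^A(A(\bx)) \qquad\text{whenever $r(\bx)$ is defined.}
\end{equation}

\section{Saturation Algorithm}\label{sec:alg}

Let $\cC$ be an alternating CPDS, and let $A_0$ be a stack automaton with an
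order-$n$ state $q_p$ for each $p\in\cP$. The targets are the configurations
$\cfg pw$ such that $A_0$ accepts $w$ from $q_p$, and $\Pre$ denotes their
predecessors.

\begin{thm}[\cite{BCHS12,BCHS17}]\label{thm:main}
From $\cC$ and $A_0$ one can construct a stack automaton $A$, having the
control states among its order-$n$ states, such that
\[
  \cfg pw\in\Pre \iff A\text{ accepts $w$ from $p$.}
\]
For fixed $n$ the construction takes $n$-fold exponential time. It takes
polynomial time if $|\cP|$ and the number of states of $A_0$ are also fixed,
and $(n-1)$-fold exponential time if $\cC$ and $A_0$ are non-alternating.
\end{thm}

Non-alternation is defined in Section~\ref{sec:nonalt}.

\subsection{Notation and Conventions}

\paragraph{Clauses.}
We put the rules and the targets into one format. A \emph{clause}
\[
  (p,\ell)\Leftarrow(q_1,r_1),\dots,(q_d,r_d)
\]
has a pattern $\ell$ on the left, and expressions in the variables of $\ell$ on
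the right. We take the clauses
\begin{itemize}
\item $(p,\ell_a)\Leftarrow(p',r_{a,o})$ for each rule $(p,a,o,p')$,
\item $(p,\ell)\Leftarrow(p_1,\ell),\dots,(p_d,\ell)$ for each rule
  $p\to\{p_1,\dots,p_d\}$ and each pattern $\ell$, and
\item $(p,\ell)\Leftarrow(q_p,\ell)$ for each $p\in\cP$ and each pattern
  $\ell$ (the \emph{target clauses}).
\end{itemize}
Let $W$ be the least set that contains $(q,s)$ for every order-$n$ term $s$ and
$q\in A_0(s)$, and that, for each clause, contains $(p,\ell(\bx))$ whenever it
contains every $(q_i,r_i(\bx))$. By Lemma~\ref{lem:terms}, the steps that
derive $(p,\hat w)\in W$ are exactly those that derive $\cfg pw\in\Pre$. Hence
\begin{equation}\label{eq:W}
  \cfg pw\in\Pre\iff(p,\hat w)\in W .
\end{equation}

\paragraph{States.}
The states of $A_0$ are called \emph{old}. We add \emph{new} states, from order
$n$ downwards, and $Q_k$ now denotes all the order-$k$ states, old and new. The
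new states of order $n$ are the control states. Those of order $k-1\ge1$ are
the pairs $(q,S)$, where $q$ is a new state of order $k$ and $S\subseteq Q_k$.
Dropping brackets, a new state of order $k$ is a tuple
$(p,X_n,\dots,X_{k+1})$.

\paragraph{Tables.}
An \emph{entry} is a triple $(p,\ell,\bX)$ of a control state, a pattern, and a
valuation of that pattern. A \emph{table} is a set of entries. For a table $T$,
the automaton $A_T$ has the transitions and final states of $A_0$, together
with
\begin{itemize}
\item the transition $(q,(q,S),S)$ for each new state $(q,S)$,
\item the transition $((p,X_n,\dots,X_2),a,Y,X_1)$ for each entry
  $(p,\ell_a,\bX)\in T$, and
\item the final state $(p,X_n,\dots,X_{k+1})$ for each entry
  $(p,\ell_k,\bX)\in T$.
\end{itemize}
We write $r^T$ for $r^{A_T}$. Old states accept the same terms in $A_T$ as in
$A_0$, and following the transitions just listed gives
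\begin{equation}\label{eq:entry}
  (p,\ell,\bX)\in T\implies p\in\ell^T(\bX).
\end{equation}
Each new state labels at most one transition, so $A_T$ meets the uniqueness
condition on labels imposed in~\cite{BCHS17} whenever $A_0$ does.

\subsection{The Saturation Function}

\begin{defi}[The Saturation Function $\Gamma$]
For a table $T$, let $\Gamma(T)$ be the set of entries $(p,\ell,\bX)$ for which
there is a clause $(p,\ell)\Leftarrow(q_1,r_1),\dots,(q_d,r_d)$ with
\[
  q_i\in r_i^T(\bX)\quad\text{for all } i .
\]
The table $T$ is \emph{closed} if $\Gamma(T)\subseteq T$.
\end{defi}

The function $\Gamma$ is monotone and there are finitely many entries.
Iterating it from $\emptyset$ therefore reaches the least closed table $\Tsat$.
The automaton of Theorem~\ref{thm:main} is $A=A_{\Tsat}$.

\subsection{An Example of Saturation}

Take $n=2$ and the rules $(p_1,a,\push_2,p_2)$, $(p_2,a,\pop_2,p_3)$ and
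$(p_3,a,\col_2,p_4)$. Their expressions are
$a^y\on x_1\on(a^y\on x_1\on x_2)$, $x_2$ and $y$. The first round adds
$(p_2,\ell_a,\bX)$ whenever $p_3\in X_2$, and $(p_3,\ell_a,\bX)$ whenever
$p_4\in Y$. In the second round, if $p_4\in Y$, then $a^Y\on X_1\on X_2$
contains $p_3$, and so $a^Y\on X_1\on(a^Y\on X_1\on X_2)$ contains $p_2$. We
thus add $(p_1,\ell_a,\bX)$. This entry records that the target can be reached
from $p_1$, with $a$ on top, if it can be reached from $p_4$ at the end of the
link of $a$.

\section{Correctness and Complexity}\label{sec:correct}

By~\eqref{eq:W}, we must show that $(p,s)\in W$ iff $p\in A(s)$. The two
directions are Lemmas~\ref{lem:complete} and~\ref{lem:sound}. We first bound
the running time.

\begin{prop}\label{prop:time}
Fix $n$, and let $m$ be $|\cP|$ plus the number of states of $A_0$. Then $A$
can be built in time polynomial in the size of the input and in a number that
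is $n$-fold exponential in $O(m)$.
\end{prop}
\begin{proof}
We have $|Q_n|\le m$ and $|Q_{k-1}|\le m+|Q_k|\,2^{|Q_k|}$, so the total number
$N$ of states is $(n-1)$-fold exponential in $O(m)$. A pattern has at most
$K=4^N$ valuations, so there are at most $|\cP|(|\Sigma|+n)K$ entries. Every
round but the last adds an entry, and a round evaluates each clause at each
valuation.
\end{proof}

For fixed $n$ and $m$, the time can be made linear in $|\Sigma|+|\cR|$. Each
pattern has boundedly many entries, and a clause need be re-examined only when
a character or empty stack occurring in it gains one. In general the $n$
exponentials are unavoidable, even without links~\cite{HO08}.

\subsection{Completeness}\label{sec:complete}

\begin{lem}[Completeness]\label{lem:complete}
If $T$ is closed and $(q,s)\in W$, then $q\in A_T(s)$.
\end{lem}
\begin{proof}
We use induction on the definition of $W$. If $q$ is old, then
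$q\in A_0(s)\subseteq A_T(s)$. Otherwise $(q,s)=(p,\ell(\bx))$ comes from a
clause with premises $(q_i,r_i(\bx))$. Put $\bX=A_T(\bx)$. By induction
and~\eqref{eq:hom}, $q_i\in r_i^T(\bX)$ for all $i$. As $T$ is closed, it
contains $(p,\ell,\bX)$. By~\eqref{eq:entry} and~\eqref{eq:hom},
$p\in\ell^T(\bX)=A_T(s)$.
\end{proof}

\subsection{Soundness}\label{sec:sound}

We give the states a meaning that does not depend on any table. For a term $s$
and a state $q$ of the same order, define $s\models q$ from order $n$
downwards:
\begin{itemize}
\item if $q$ is old, $s\models q$ iff $q\in A_0(s)$;
\item if $p\in\cP$, $s\models p$ iff $(p,s)\in W$;
\item $s\models(q,S)$ iff $s\on v\models q$ for every $v$, of the order of $q$,
  with $v\models S$.
\end{itemize}
Here $v\models S$ means that $v\models q'$ for all $q'\in S$, and
$\bx\models\bX$ is read componentwise. A term satisfies no state of another
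order, and $\nil$ satisfies no state. At order $n$, for old and new $q$ alike,
$s\models q$ means $(q,s)\in W$. Unrolling the third case gives
\begin{equation}\label{eq:unroll}
  s\models(p,X_n,\dots,X_{k+1})\iff
  (p,\,s\on x_{k+1}\on\cdots\on x_n)\in W
  \text{ for all } x_{k+1}\models X_{k+1},\dots,x_n\models X_n .
\end{equation}
Call an entry $(p,\ell,\bX)$ \emph{true} if $(p,\ell(\bx))\in W$ for all
$\bx\models\bX$. Let $\Ttrue$ be the table of all true entries.

\begin{lem}\label{lem:truth}
If $\bx\models\bX$ and $r(\bx)$ is defined, then
$r(\bx)\models r^{\Ttrue}(\bX)$.
\end{lem}
\begin{proof}
By induction on $r$, it suffices to show that if $u\models U$, $v\models V$ and
$y\models Y$, then
\[
  u\on v\models U\on V,\qquad
  a^y\on v\models a^Y\on V,\qquad
  \eps_k\models F_k,
\]
with the sets computed in $A_{\Ttrue}$. Let $q$ belong to one of these three
sets. If $q$ is old, it is there by a transition or a final state of $A_0$, and
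the claim is the definition of $A_0(\cdot)$. Suppose $q$ is new.
\begin{itemize}
\item If $q\in U\on V$, then $(q,S)\in U$ for some $S\subseteq V$. So
  $u\models(q,S)$ and $v\models S$, whence $u\on v\models q$.
\item If $q=(p,X_n,\dots,X_2)$ lies in $a^Y\on V$, there is a true entry
  $(p,\ell_a,(C,S,X_2,\dots,X_n))$ with $C\subseteq Y$ and $S\subseteq V$. As
  $y\models C$ and $v\models S$, \eqref{eq:unroll} gives $a^y\on v\models q$.
\item If $q=(p,X_n,\dots,X_{k+1})$ is final, the entry
  $(p,\ell_k,(X_{k+1},\dots,X_n))$ is true, and \eqref{eq:unroll} gives
  $\eps_k\models q$.\qedhere
\end{itemize}
\end{proof}

\begin{lem}[Soundness]\label{lem:sound}
If $p\in A(s)$, then $(p,s)\in W$.
\end{lem}
\begin{proof}
We first show that $\Ttrue$ is closed. Take a clause
$(p,\ell)\Leftarrow(q_1,r_1),\dots,(q_d,r_d)$ and a valuation $\bX$ with
$q_i\in r_i^{\Ttrue}(\bX)$ for all $i$, and let $\bx\models\bX$. Each
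$r_i(\bx)$ is defined: for $\col_k$, the hypothesis puts an order-$k$ state in
$Y$, so $y$ has order $k$. By Lemma~\ref{lem:truth}, $r_i(\bx)\models q_i$,
that is, $(q_i,r_i(\bx))\in W$. Hence $(p,\ell(\bx))\in W$, and the entry
$(p,\ell,\bX)$ is true.

As $\Tsat$ is the least closed table, $\Tsat\subseteq\Ttrue$. So $p\in A(s)$
implies $p\in A_{\Ttrue}(s)$. Lemma~\ref{lem:truth}, applied to $s$ as an
expression without variables, gives $s\models p$.
\end{proof}

This proves Theorem~\ref{thm:main}, apart from the sharper bound in the
non-alternating case.

\subsection{Non-Alternation}\label{sec:nonalt}

A CPDS is \emph{non-alternating} if it has no alternating rules. For automata,
the condition of~\cite{BCHS17} asks for accepting runs that enter each
non-empty suffix of the outermost stack in at most one state, whether from
above or through a link. We express it as follows. A \emph{guide} $\lambda$
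assigns to each height $h\ge1$ a set $\lambda(h)$ of at most one order-$n$
state. Let $A^\lambda(s)$ be computed like $A(s)$, except that the value of
each order-$n$ subterm of height $h\ge1$ is intersected with $\lambda(h)$. Then
$A_0$ is \emph{non-alternating} if $q_p\in A_0(\hat w)$ always implies
$q_p\in A_0^\lambda(\hat w)$ for some guide $\lambda$.

\begin{prop}
If $\cC$ and $A_0$ are non-alternating, an automaton for $\Pre$ can be built in
$(n-1)$-fold exponential time.
\end{prop}
\begin{proof}
Let $F$ consist of the order-$n$ final states of $A_0$ and the control states
$p$ for which $q_p$ is final. Call $S\subseteq Q_n$ \emph{small} if $|S|\le1$
or $S=F$. Repeat the construction, creating an order-$(n-1)$ state $(p,S)$ only
when $S$ is small, and using only valuations in which $X_n$, if present, is
small. There are polynomially many small sets, which removes one exponential
from the count in Proposition~\ref{prop:time}. The proof of soundness is
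unchanged.

Let $T$ be the resulting table and $A=A_T$. The only clauses for the pattern
$\eps_n$ are target clauses, so $A(\eps_n)=F$. Hence $A^\lambda(s)$ is small
for every guide $\lambda$ and every order-$n$ term $s$. We show by induction
that if $(q,\hat w)\in W$, with $q$ a control state or some $q_p$, then
$q\in A^\lambda(\hat w)$ for some $\lambda$. Completeness follows, since
$A^\lambda(\hat w)\subseteq A(\hat w)$.

For $q=q_p$, this is the hypothesis on $A_0$. Otherwise
$(q,\hat w)=(p,\ell(\bx))$ comes from a clause with one premise
$(q_1,r_1(\bx))$, and $r_1(\bx)$ is the term of a stack by
Lemma~\ref{lem:terms}. Take the guide $\lambda$ given by induction, and put
$\bX=A^\lambda(\bx)$. Intersections only remove states, so
$q_1\in A^\lambda(r_1(\bx))\subseteq r_1^T(\bX)$. Since $X_n$ is small,
$(p,\ell,\bX)\in T$, and so $p\in\ell^T(\bX)$. If $|w|\ge1$, reset
$\lambda(|w|)$ to $\{p\}$. This leaves $\bX$ unchanged, because links point
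downwards and so all order-$n$ subterms of $\bx$ have height less than $|w|$.
Then $p\in A^\lambda(\hat w)$.
\end{proof}

\section{The Original Saturation Function}\label{sec:original}

The function $\Pi$ of~\cite{BCHS17} modifies $A_0$ in place and creates states
on demand. We show that its six steps are the single rule of $\Gamma$ written
out, and so obtain its correctness too.

Call a state \emph{active} if it is some $q_p$, or labels a transition from an
active state. The conventions of~\cite{BCHS17} ensure that the $q_p$ are
distinct, that each state labels at most one transition, and that the active
states of $A_0$ are not final and occur in none of its sets $S$ or $C$. We
adopt them in this section. We also exclude rules $p\to\emptyset$. Such a rule
puts stacks with no top character into $\Pre$, and $\Pi$, which creates no
final states, cannot accept those.

Given a chain of transitions
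$(q_k,q_{k-1},S_k),\dots,(q_2,q_1,S_2),(q_1,a,C,S_1)$, we write
$q_k\xrightarrow{a}(C,S_1,\dots,S_k)$. For a set $S$ of states,
$S\xrightarrow{a}(C,S_1,\dots,S_k)$ denotes the componentwise union of a family
of such chains whose sources are exactly $S$. A chain from $q\in Q_n$ that
stops at the label $q_k$ is written $q\xrightarrow{q_k}(S_{k+1},\dots,S_n)$,
with $q_k=q$ if $k=n$.

For each rule $(p,a,o,p')$, and for each rule $p\to P$ and character $a$, the
function $\Pi$ adds the chains $q_p\xrightarrow{a}\bX$ shown below. It reuses
transitions of order at least $2$ where they exist, and gives the others fresh
labels. A tuple whose first component mixes orders is not a valuation and is
ignored.
\begin{center}\small
\begin{tabular}{lll}
\toprule
Rule & Existing chains & $\bX$\\
\midrule
$\pop_k$ & $q_{p'}\xrightarrow{q_k}(S_{k+1},\dots,S_n)$
  & $(\emptyset,\dots,\emptyset,\{q_k\},S_{k+1},\dots,S_n)$\\
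$\col_k$ & $q_{p'}\xrightarrow{q_k}(S_{k+1},\dots,S_n)$
  & $(\{q_k\},\emptyset,\dots,\emptyset,S_{k+1},\dots,S_n)$\\
$\rew_b$ & $q_{p'}\xrightarrow{b}(C,S_1,\dots,S_n)$
  & $(C,S_1,\dots,S_n)$\\
$\push_k$ & $q_{p'}\xrightarrow{a}(C,S_1,\dots,S_n)$,
  & $(C\cup C',S_1\cup S_1',\dots,S_{k-1}\cup S_{k-1}',$\\
  & $S_k\xrightarrow{a}(C',S_1',\dots,S_k')$
  & $\quad S_k',S_{k+1},\dots,S_n)$\\
$\push_b^k$ & $q_{p'}\xrightarrow{b}(C,S_1,\dots,S_n)$,
  & $(C',S_1',S_2,\dots,S_k\cup C,\dots,S_n)$\\
  & $C\subseteq Q_k$, \ $S_1\xrightarrow{a}(C',S_1')$ & \\
$p\to P$ & $\{q_{p'}\mid p'\in P\}\xrightarrow{a}(C,S_1,\dots,S_n)$
  & $(C,S_1,\dots,S_n)$\\
\bottomrule
\end{tabular}
\end{center}
At most one label is created for each state and set, so the iteration of $\Pi$
from $A_0$ terminates.

\begin{lem}\label{lem:rows}
Let $(p,\ell_a)\Leftarrow(p_1,r_1),\dots,(p_d,r_d)$ be the clause of a rule,
$B$ a stack automaton, and $\bX$ a valuation. Then $q_{p_i}\in r_i^B(\bX)$ for
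all $i$ iff the row for that rule yields, from $B$, a tuple contained
componentwise in $\bX$.
\end{lem}
\begin{proof}
Unfolding the operations on sets of states gives two facts. First,
$S\subseteq a^Y\on X_1\on\cdots\on X_k$ iff
$S\xrightarrow{a}(C,S_1,\dots,S_k)$ for some $C\subseteq Y$ and
$S_h\subseteq X_h$. Second, $q\in Z\on X_{k+1}\on\cdots\on X_n$ iff
$q\xrightarrow{q_k}(S_{k+1},\dots,S_n)$ for some $q_k\in Z$ and
$S_h\subseteq X_h$. Apply the second fact for $\pop_k$ and $\col_k$. Apply the
first once for $\rew_b$ and $p\to P$, and twice, to the whole expression and to
its bracketed part, for the two pushes. This produces the middle column, and
the last column collects the sets required of each variable.
\end{proof}

\begin{thm}[{\cite[Theorem~5.1]{BCHS17}}]
Let $B$ be the fixed point of $\Pi$ reached from $A_0$. Then $B$ accepts $w$
from $q_p$ iff $\cfg pw\in\Pre$.
\end{thm}
\begin{proof}
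For completeness, we show by induction on $W$ that $(p,s)\in W$ implies
$q_p\in B(s)$. Our conventions ensure that $s$ has a top character, say
$s=\ell_a(\bx)$. Target clauses are covered because $B$ contains $A_0$. For any
other clause, the induction hypothesis and Lemma~\ref{lem:rows} give a chain
$q_p\xrightarrow{a}\bX$ in $B$ with $\bX$ contained in $B(\bx)$. So
$q_p\in B(s)$.

For soundness, we map $B$ into the automaton $A$ of Section~\ref{sec:alg}. Let
$\varphi$ fix the inactive states, send $q_p$ to $p$, and send the label of a
transition $(q,q',S)$ with $q$ active to $(\varphi(q),\varphi(S))$. We claim
that $\varphi$ sends the transitions and final states of each stage
$B_j=\Pi^j(A_0)$ to those of $A$. By monotonicity, this implies
$\varphi(r^{B_j}(\bX))\subseteq r^A(\varphi(\bX))$ for all $r$ and $\bX$. In
particular $q_p\in B(\hat w)$ implies $p\in A(\hat w)$, and
Theorem~\ref{thm:main} applies.

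Final states, and transitions from inactive states, belong to $A_0$ and are
fixed by $\varphi$. Transitions of order at least $2$ from active states are
preserved by the definition of $\varphi$. Each remaining transition ends a
unique chain $q_p\xrightarrow{a}\bX$, and we need
$(p,\ell_a,\varphi(\bX))\in\Tsat$. If the chain lies in $A_0$, then
$\varphi(\bX)=\bX$ and $q_p\in\ell_a^A(\bX)$, so a target clause gives the
entry. If it was added to $B_j$ by a rule, Lemma~\ref{lem:rows} gives
$q_{p_i}\in r_i^{B_j}(\bX)$ for all $i$. By induction on $j$ we get
$p_i\in r_i^A(\varphi(\bX))$, so the clause of that rule gives the entry.
\end{proof}

\section{Conclusion}

We have reproved that backward reachability for alternating CPDS effectively
preserves regularity, with the known time bounds. Every closed table accepts
all the predecessors, and the table of true entries is closed and accepts only
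predecessors. The least closed table therefore accepts exactly the
predecessors. Since it ranges over all valuations, our construction is meant
for the proof. In practice one would create states on demand as C-SHORe does,
and Section~\ref{sec:original} shows that the same argument justifies doing so.

\end{document}
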